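\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Waff}{W^{\mathrm{a}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An elementary proof of Meinrenken's tiling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Waff$ be an affine Weyl group acting on a Euclidean vector space
$V$, with open alcove $A$. Meinrenken showed that the sets
$(\id-w)(A)$, $w\in\Waff$, form a partition of $V$. Bibikov and Zhgoon
found a shorter proof, based on Brouwer's fixed point theorem and an
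induction through spherical reflection groups. We give a direct proof
that needs neither. It uses the contraction principle, followed by an
average of $\dim V+1$ points.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the Weyl group of an irreducible root system spanning a
Euclidean vector space $(V,\la\cdot,\cdot\ra)$. Fix an open Weyl
chamber $C$, and write
$\ol{D}=\{\xi\,|\ \la\xi,y\ra\ge 0\text{ for all }y\in C\}$ for the
closed cone generated by the positive roots. Waldspurger \cite{wal}
discovered that this cone splits into pieces labeled by the elements
of $W$.

\begin{theorem}[Waldspurger]\label{th:wal}
The cones $D_w=(\id-w)(C)$, $w\in W$, form a partition of $\ol{D}$.
\end{theorem}

Now let $\Lambda$ be the co-root lattice, $\Waff=\Lambda\rtimes W$ the
affine Weyl group, and $A\subset C$ the open alcove having the origin
as a vertex. Our subject is the main theorem of Meinrenken's paper
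\cite{mein}.

\begin{theorem}[Meinrenken]\label{th:affine}
Every $\xi\in V$ lies in the set $V_w=(\id-w)(A)$ for exactly one
$w\in\Waff$.
\end{theorem}

The same paper contains a variant in which the identity is replaced by
a contraction.

\begin{theorem}[Meinrenken]\label{th:S}
Let $S\in\End(V)$ have operator norm $\|S\|<1$. Then every $\xi\in V$
lies in $(S-w)(A)$ for at most one $w\in\Waff$, and in the closure of
this set for at least one $w\in\Waff$.
\end{theorem}

The difficulty in Theorem \ref{th:affine} is that the equation
$x-wx=\xi$ has to be solved with $x$ in the \emph{open} alcove. The
proof in \cite{mein} combines a gluing argument, a volume computation,
two results of Waldspurger, and a study of the boundary of
$\bigcup_{w\in W}V_w$. The simplest proof we know of is due to Bibikov
and Zhgoon \cite{bz}. They fold $V$ onto $\ol{A}$ and obtain a solution
$x\in\ol{A}$ from Brouwer's theorem. If $x$ lies on the boundary, they
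pass to the action of its stabilizer on a small sphere around $x$ and
start again. This is an induction on the dimension, for a stronger
statement covering spherical reflection groups and arbitrary
isometries, with Brouwer's theorem applied at each stage. (Their
statement also includes cocompact hyperbolic groups, which we do not
consider.)

The proof in this note stays in $V$, and uses no induction, no
stabilizers of boundary points, and no topology beyond compactness.
Solutions in $\ol{A}$ come from the contraction principle. Comparing a
solution for $\xi$ with one for $\xi-\eps\alpha_i^\vee$, where
$\alpha_i^\vee$ is the inward co-root of the $i$-th wall, shows that
some solution for $\xi$ lies off that wall. The solutions form a convex
set, so an average of these points, one for each wall, is a solution
in $A$. Theorems \ref{th:wal} and \ref{th:S} are not needed for this;
we deduce them in the last section.

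\medskip
\noindent{\bf Sources.} The use of the folding map, the statement of
Lemma \ref{lem:dist}(a), and the disjointness argument of Section
\ref{sec:disjoint} are taken from \cite[Section 2]{bz}, where a version
of Theorem \ref{th:S} is also derived from Brouwer's theorem. The
approximation of a non-expanding map by contractions, and the convexity
of its fixed point set, are classical; see \cite{gk}. The length
computation in Lemma \ref{lem:wall} occurs in \cite[Lemma 3.2]{mein}
and \cite[Section 4]{bz}, in the study of adjacent top-dimensional
tiles, and a small shift along the highest root is used for
disjointness in \cite[Proposition 4.4]{mein}. What appears to be new is
the passage from $\ol{A}$ to $A$ by shifting and averaging.

\section{Notation}

Let $\alpha_1,\ldots,\alpha_l$ be the simple roots and $\alpha_0$ the
negative of the highest root. For $i=0,\ldots,l$ put
\[
a_i(x)=\la\alpha_i,x\ra+\delta_{i,0},\qquad
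\alpha_i^\vee=\frac{2\alpha_i}{\|\alpha_i\|^2},\qquad
s_i x=x-a_i(x)\,\alpha_i^\vee .
\]
The reflections $s_i$ belong to $\Waff$. The alcove $A$ is the set
where all $a_i>0$, and $\ol{A}$ is the compact simplex where all
$a_i\ge 0$. Expanding the square gives, for $v\in V$ and $t\in\R$,
\begin{equation}\label{eq:square}
\|v-t\alpha_i^\vee\|^2-\|v\|^2
= t\,\big(t-\la\alpha_i,v\ra\big)\,\|\alpha_i^\vee\|^2 .
\end{equation}

From the theory of reflection groups we need only the fact that
$\ol{A}$ is a fundamental domain \cite[Sections 4.5 and 4.8]{hum}:
\emph{each $\Waff$-orbit contains exactly one point of $\ol{A}$, and no
$w\neq\id$ fixes a point of $A$.} The \emph{folding map}
$p\colon V\to\ol{A}$ sends $v$ to the point of $\ol{A}$ in its orbit.

The closed polytopes $\ol{V}_w=(\id-w)(\ol{A})$, $w\in\Waff$, are the
$\Lambda$-translates of the finitely many compact sets $\ol{V}_w$,
$w\in W$. A ball meets only finitely many of them, so every $\xi\in V$
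has a neighborhood $U_\xi$ such that
\begin{equation}\label{eq:near}
\ol{V}_w\cap U_\xi\neq\emptyset\quad\Longrightarrow\quad \xi\in\ol{V}_w .
\end{equation}

\section{The union of the sets $V_w$}\label{sec:union}

We begin by checking that folding does not increase distances.

\begin{lemma}\label{lem:dist}
{\rm (a)} If $x\in A$, $y\in\ol{A}$ and $w\in\Waff$ with $wy\neq y$,
then $\|x-y\|<\|x-wy\|$.

{\rm (b)} For all $u,v\in V$, one has $\|p(u)-p(v)\|\le\|u-v\|$.
\end{lemma}

\begin{proof}
(a) The orbit of $y$ is a finite union of cosets of $\Lambda$, so it
has a point closest to $x$. If $z$ is any such point, then
\eqref{eq:square} with $v=z-x$ and $t=a_i(z)$ gives
\[
0\le \|s_iz-x\|^2-\|z-x\|^2=a_i(z)\,a_i(x)\,\|\alpha_i^\vee\|^2
\]
for all $i$. Since $a_i(x)>0$, we get $z\in\ol{A}$, and therefore
$z=y$.

(b) By (a) and continuity, $\|x-y\|\le\|x-w^{-1}w'y\|=\|wx-w'y\|$ for
all $x,y\in\ol{A}$ and $w,w'\in\Waff$. Write $u=wx$ and $v=w'y$.
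\end{proof}

\begin{lemma}\label{lem:closed}
The closed polytopes $\ol{V}_w$, $w\in\Waff$, cover $V$.
\end{lemma}

\begin{proof}
Given $\xi$, choose $0<t<1$ with $\xi+(1-t)\ol{A}\subset U_\xi$. By
Lemma \ref{lem:dist}(b), the map $x\mapsto p(tx-\xi)$ is a contraction
of $\ol{A}$, so it has a fixed point $x$. Thus $tx-\xi=wx$ for some
$w\in\Waff$. Then $x-wx=\xi+(1-t)x$ lies in $\ol{V}_w\cap U_\xi$, and
\eqref{eq:near} gives $\xi\in\ol{V}_w$.
\end{proof}

Fix $\xi\in V$, and consider the set of solutions in the closed alcove,
\[
F=\{x\in\ol{A}\,|\ x-wx=\xi\text{ for some }w\in\Waff\}.
\]
The key observation is that no wall contains $F$.

\begin{lemma}\label{lem:wall}
For each $i\in\{0,\ldots,l\}$ there is a point $x_i\in F$ with
$a_i(x_i)>0$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\xi-\eps\alpha_i^\vee\in U_\xi$. By Lemma
\ref{lem:closed} this point lies in some $\ol{V}_w$, and by
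\eqref{eq:near} the point $\xi$ lies in the same $\ol{V}_w$. Write
\[
\xi=x-wx,\qquad \xi-\eps\alpha_i^\vee=y-wy,\qquad x,y\in\ol{A}.
\]
Subtracting, and using that $w$ is an isometry, we find
\[
\|x-y-\eps\alpha_i^\vee\|=\|wx-wy\|=\|x-y\|.
\]
By \eqref{eq:square} this says $\la\alpha_i,x-y\ra=\eps$. Hence
$a_i(x)=a_i(y)+\eps>0$, and we take $x_i=x$.
\end{proof}

\begin{proposition}\label{prop:union}
The set $F$ meets $A$. That is, $\xi\in V_w$ for some $w\in\Waff$.
\end{proposition}

\begin{proof}
Note that $F$ is the fixed point set of $f(x)=p(x-\xi)$. If $z$ lies on
the segment joining $x,y\in F$, then Lemma \ref{lem:dist}(b) gives
\[
\|f(z)-x\|\le\|z-x\|,\qquad \|f(z)-y\|\le\|z-y\|.
\]
These inequalities place $f(z)$ in two closed balls whose only common
point is $z$. So $f(z)=z$, and $F$ is convex. In particular $F$
contains
\[
\frac{x_0+\cdots+x_l}{l+1}.
\]
Each $a_i$ is non-negative at all the $x_j$ and positive at $x_i$, so
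this point lies in $A$.
\end{proof}

\section{Disjointness of the sets $V_w$}\label{sec:disjoint}

\begin{proposition}
If $V_w\cap V_{w'}\neq\emptyset$, then $w=w'$.
\end{proposition}

\begin{proof}
Suppose $x-wx=y-w'y$ with $x,y\in A$. Then
\[
\|x-y\|=\|wx-w'y\|=\|x-w^{-1}w'y\|.
\]
By Lemma \ref{lem:dist}(a), the element $w^{-1}w'$ fixes $y\in A$, so
it is the identity.
\end{proof}

Together with Proposition \ref{prop:union}, this proves Theorem
\ref{th:affine}.

\begin{remarks}
\begin{enumerate}
\item The element $w$ with $\xi\in V_w$ need not be among those chosen
in Lemma \ref{lem:wall}; the lower-dimensional tiles can be reached
through the averaging. For example, let $V=\R$, $A=(0,1)$ and $\xi=0$.
The lemma gives $x_0=0$ with $w=s_1$, and $x_1=1$ with $w=s_0$. Their
average $1/2$ is a solution with $w=\id$.
\item The argument also recovers the result of \cite{bz} that the sets
$(h-w)(A)$, $w\in\Waff$, partition $V$ for every isometry $h$ of $V$.
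One uses the maps $x\mapsto p(t\,h(x)-\xi)$ and $f(x)=p(h(x)-\xi)$, and
in Lemma \ref{lem:wall} one shifts $\xi$ by
$-\eps\,\tilde h(\alpha_i^\vee)$, where $\tilde h$ is the linear part
of $h$.
\end{enumerate}
\end{remarks}

\section{Proof of Theorems \ref{th:S} and \ref{th:wal}}

\begin{proof}[Proof of Theorem \ref{th:S}]
The closure of $(S-w)(A)$ is $(S-w)(\ol{A})$. A point $x\in\ol{A}$
satisfies $Sx-wx=\xi$ for some $w\in\Waff$ if and only if it is fixed
by $x\mapsto p(Sx-\xi)$. By Lemma \ref{lem:dist}(b) this map is a
contraction of $\ol{A}$, so there is exactly one such $x$. If it lies
in $A$, then the equation $wx=Sx-\xi$ determines $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wal}]
If $x\in C$, then $tx\in A$ for all small $t>0$. Thus $\xi\in D_w$
implies $t\xi\in V_w$ for all small $t>0$, and the $D_w$ are disjoint
by Theorem \ref{th:affine}. For $w\in W$ and $x,y\in A$, Lemma
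\ref{lem:dist}(a) gives $\|y-x\|\le\|y-wx\|$, that is,
$\la x-wx,y\ra\ge 0$. By scaling this holds for all $x,y\in C$, so
$D_w\subset\ol{D}$.

Conversely, let $\xi\in\ol{D}$. After multiplying by a positive scalar
we may assume $\xi\in U_0$. By Theorem \ref{th:affine}, $\xi=x-wx$ with
$x\in A$ and $w\in\Waff$, and it remains to show $w\in W$. By
\eqref{eq:near} we have $0\in\ol{V}_w$, so $w$ fixes a point
$y\in\ol{A}$. Expanding $\|wx-y\|^2=\|x-y\|^2$ gives
\[
\|x\|^2-\|wx\|^2=2\la\xi,y\ra\ge 0 .
\]
Hence $\|x-w^{-1}(0)\|=\|wx\|\le\|x-0\|$. Since $0\in\ol{A}$, Lemma
\ref{lem:dist}(a) forces $w^{-1}(0)=0$, which means $w\in W$.
\end{proof}

\end{document}
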